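\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\Tr{\operatorname{Tr}}
\def\id{\mathrm{id}}
\def\CPA{\mathrm{CPA}}
\def\eop{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title{A short proof of the variational principle for
Cuntz--Krieger--type $C^*$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cO_X$ be the Pimsner algebra defined by finitely many endomorphisms
of a unital exact $C^*$--algebra whose joint topological entropy is zero,
and let $\theta$ be its canonical completely positive map. Kerr and Pinzari
computed the pressure $P_\theta(a)$ of a diagonal potential $a$ subject to
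two commutation conditions, and proved that it is the supremum of the
Sauvageot--Thouvenot free energies. We give a short self-contained proof.
One unital factorization bounds the pressure from above, and an average of
finite-volume Gibbs states attains the bound. The two commutation
conditions play no role: the theorem holds, and an equilibrium state
exists, for every self-adjoint element commuting with the continuous
functions on the underlying subshift.
\end{abstract}

\section{Introduction}

For a continuous real function on a subshift, the pressure is the growth
rate of a sum over the admissible words of length $n$, each word being
weighted by the exponential of the largest Birkhoff sum on its cylinder.
The variational principle identifies this rate with the largest free energy
of an invariant measure \cite{W}. Misiurewicz's proof \cite{Mi} produces a
maximizing measure: choose an optimal point in each cylinder, give these
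points their Gibbs weights, average along orbits, and pass to a limit.

Pressure for $C^*$--algebras is modelled on the approximation entropy of
Voiculescu \cite{V} and Brown \cite{B}. It was defined in the nuclear case
by Neshveyev and St{\o}rmer \cite{NS1}, who proved a variational principle
for a class of asymptotically Abelian systems, and in the exact case by
Kerr and Pinzari \cite{KP}. The main result of \cite{KP}, Theorem 6.2
there, is a pressure formula and a variational principle for a class of
Pimsner algebras $\cO_X$ which includes the Cuntz--Krieger algebras. Its
proof constructs, for each large $r$, a commutative subalgebra invariant
under $\theta^r$ and containing a truncated Birkhoff sum of the potential.
The classical variational principle is applied to this subalgebra. The
resulting measures are then transferred to $(\cO_X,\theta)$ by an extension
theorem, a concavity estimate and a power formula for the
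Sauvageot--Thouvenot entropy \cite{ST}. We know of no other proof of the
theorem. The closest later work is that of Skalski and Zacharias
\cite{SZ1}, who use the methods of \cite{BG,KP} to compute the pressure of
functions on the path space in higher-rank graph algebras.

Our main observation is that Misiurewicz's construction can be carried out
on $\cO_X$ itself, with an optimal \emph{state} under each cylinder
projection in place of an optimal point. The limit state has the cylinder
projections in its centralizer, and this is enough to bound its entropy
from below. The potential need not lie in an invariant commutative
subalgebra, so the whole transfer procedure disappears, along with the
commutation hypotheses which it required.

Sect.~2 fixes the definition of pressure. In Sect.~3 we prove that free
energy is at most pressure. As in \cite{KP}, we extend a stationary
coupling to $\B(\cH)$ and finish with the Gibbs inequality, but we do not
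introduce an intermediate local state approximation entropy. Instead we use
subadditivity of conditional entropy, so that lower semicontinuity of
relative entropy is needed only at one finite family of states. This step
follows the pattern of the comparison between the Sauvageot--Thouvenot and
Connes--Narnhofer--Thirring entropies (\cite{ST}; see also \cite{NS2}), and
of the bounds for the latter by topological entropy \cite{V,D}.

Sect.~4 contains the theorem. The upper bound for the pressure uses known
ingredients: the matrices $(x_\mu^*bx_\nu)$ of Boca and Goldstein
\cite{BG}, averaging over word lengths as in \cite{SS,B,PWY} (see also
\cite{SZ2}), and a Stinespring estimate which appears in \cite{KP}. In
\cite{KP} these lead to two successive non-unital factorizations, an
auxiliary bimodule pressure, and a comparison of unital with non-unital
pressure. Here they form a single factorization, made unital by a diagonal
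correction. It does not depend on the potential and it sends cylinder
projections to projections, after which the pressure estimate takes one
line. We then construct the equilibrium state.

No result of \cite{KP} or \cite{PWY} is used, nor is the classical
variational principle. We rely only on the construction of $\cO_X$, the
nuclear embeddability of exact algebras, the theorems of Arveson and
Stinespring, elementary properties of Shannon entropy, and the three
standard facts on quantum entropy stated in Sect.~3.

\section{Approximation pressure}

We write u.c.p.\ for unital completely positive. On a finite-dimensional
$C^*$--algebra $\B$, let $\Tr$ be the trace equal to $1$ on minimal
projections, so that the rank of $\B$ is $\Tr 1$. By the min-max principle,
$\Tr e^y\leq\Tr e^{z}$ for self-adjoint $y\leq z$. Arveson's theorem
\cite{A} says that a u.c.p.\ map from a unital $C^*$--subalgebra into $\B$,
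or into $\B(\cH)$, has a u.c.p.\ extension to the whole algebra.

Let $\N\subset\B(\cH)$ be a unital $C^*$--algebra, $\Omega\subset\N$ a
finite set and $\delta>0$. The set $\CPA(\Omega,\delta)$ consists of the
triples $(\phi,\psi,\B)$ in which $\B$ is finite-dimensional,
$\phi:\N\to\B$ and $\psi:\B\to\B(\cH)$ are u.c.p., and
$\|\psi\phi(b)-b\|<\delta$ for $b\in\Omega$. The algebra $\N$ is exact if
and only if all these sets are nonempty \cite{Ki,Was}. The least rank of
such a $\B$ is denoted by $rcp(\Omega,\delta)$.

Let $\N$ be exact, $\theta:\N\to\N$ u.c.p., and $a\in\N$ self-adjoint. Put
$\Omega^{(n)}=\bigcup_{j=0}^{n-1}\theta^j(\Omega)$ and
$a^{(n)}=\sum_{j=0}^{n-1}\theta^j(a)$. The {\it pressure} of $a$ is
$$P_\theta(a)=\sup_{\Omega,\delta}\,\limsup_n\frac1n\log\,
\inf\big\{\Tr e^{\phi(a^{(n)})}:
(\phi,\psi,\B)\in\CPA(\Omega^{(n)},\delta)\big\}.$$
Neither $rcp$ nor $P_\theta$ depends on the faithful unital representation:
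to change it, compose $\psi$ with an Arveson extension of the new one.

\section{Entropy and the variational inequality}

Let $S(\omega\|\sigma)$ be the relative entropy of two states of a unital
$C^*$--algebra. In finite dimensions it equals
$\Tr D_\omega(\log D_\omega-\log D_\sigma)$, where $D_\omega$ is the
density of $\omega$, and we put $S(\omega)=-\Tr D_\omega\log D_\omega$.
We use the following facts.
\begin{description}
\item{\rm (E1)} $S(\cdot\|\cdot)$ is jointly weak$^*$ lower semicontinuous,
and does not increase when both states are composed with the same u.c.p.\
map \cite[Ch.~5]{OP}.
\item{\rm (E2)} (Strong subadditivity \cite{LR}.) The entropies of the
marginals of a state on a tensor product $\B_1\otimes\B_2\otimes\B_3$ of
finite-dimensional $C^*$--algebras satisfy $S_{123}+S_1\leq S_{12}+S_{13}$.
\item{\rm (E3)} (Gibbs inequality \cite{OP}.) In finite dimensions,
$S(\omega)+\omega(y)\leq\log\Tr e^y$ for every state $\omega$ and
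self-adjoint $y$.
\end{description}

Let $\C$ be a unital commutative $C^*$--algebra and $\lambda$ a state on
$\N\otimes\C$ with marginal $m$ on $\C$. A projection $p\in\C$ with
$m(p)>0$ gives a state $\lambda_p=m(p)^{-1}\lambda(\,\cdot\otimes p)$ on
$\N$; in particular $\lambda_1$ is the marginal on $\N$. A {\it partition}
$\cP$ is a finite family of projections in $\C$ with sum $1$. We write
$H_m(\cP)$ for its Shannon entropy and, always omitting projections of
measure zero,
$$I_\lambda(\cP)=\sum_{p\in\cP}m(p)\,S(\lambda_p\|\lambda_1).$$

Let $\sigma$ be a $\theta$--invariant state on $\N$. A {\it stationary
coupling} consists of such a $\C$, a unital $^*$--endomorphism $\varsigma$
of $\C$, and a $\theta\otimes\varsigma$--invariant state $\lambda$ with
$\lambda_1=\sigma$. Put $\cP_n=\bigvee_{j=0}^{n-1}\varsigma^j\cP$ and let
$$h_m(\cP)=\lim_kH_m(\cP\,|\,\varsigma\cP_k)
=\lim_n\frac1nH_m(\cP_n)=\inf_n\frac1nH_m(\cP_n)$$
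be the classical entropy rate. The {\it Sauvageot--Thouvenot entropy}
(\cite{ST}, and \cite[Sect.~4]{KP} for u.c.p.\ maps) is
$$h_\sigma(\theta)=\sup\big(h_m(\cP)-H_m(\cP)+I_\lambda(\cP)\big),$$
the supremum being over all stationary couplings and partitions.\medskip

\noindent{\bf Proposition 3.1.} {\it Let $\theta$ be a u.c.p.\ map of a
unital exact $C^*$--algebra $\N$. For every $\theta$--invariant state
$\sigma$ and self-adjoint $a\in\N$,
$$h_\sigma(\theta)+\sigma(a)\leq P_\theta(a).$$}

\noindent{\it Proof.} Fix a stationary coupling $\lambda$, a partition
$\cP$ and a real number $c<I_\lambda(\cP)$. By lower semicontinuity there
is a finite set $\Omega\ni a$ with the following property for all small
$\delta>0$: if $\omega_p$, $p\in\cP\cup\{1\}$, are states on $\N$ and
$|\omega_p-\lambda_p|<\delta$ on $\Omega$, then
$\sum_{p\in\cP}m(p)S(\omega_p\|\omega_1)>c$.

Extend $\lambda$ to a state $\tilde\lambda$ on $\B(\cH)\otimes\C$. Given
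$(\phi,\psi,\B)\in\CPA(\Omega^{(n)},\delta)$, consider the state
$\lambda'=\tilde\lambda\circ(\psi\otimes\id)$ on $\B\otimes\C$. Its
marginals are $\omega:=\lambda'_1$ and $m$. For $0\leq j<n$, $b\in\Omega$
and $p\in\cP\cup\{1\}$, stationarity gives
$\lambda_p(b)=\tilde\lambda_{\varsigma^jp}(\theta^jb)$, so
\begin{equation}\label{close}
\big|\lambda'_{\varsigma^jp}(\phi\theta^jb)-\lambda_p(b)\big|
=\big|\tilde\lambda_{\varsigma^jp}(\psi\phi\theta^jb-\theta^jb)\big|<\delta.
\end{equation}
By the choice of $\Omega$ and monotonicity under $\phi\theta^j$, it follows
that $I_{\lambda'}(\varsigma^j\cP)>c$.

Since $\B$ is finite-dimensional, every partition $\cQ$ satisfies
$$I_{\lambda'}(\cQ)=S(\omega)-\sum_{q\in\cQ}m(q)S(\lambda'_q)\leq S(\omega).$$
The state induced by $\lambda'$ on $\B\otimes{\mathbb C}^{\cQ}$ has entropy
$H_m(\cQ)+\sum_qm(q)S(\lambda'_q)$, which is $S(\omega)+K(\cQ)$ for
$K:=H_m-I_{\lambda'}$. Thus (E2), applied to
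$\B\otimes{\mathbb C}^{\cQ}\otimes{\mathbb C}^{\cR}$, says that
$K(\cQ\vee\cR)\leq K(\cQ)+K(\cR)$. Therefore
$$S(\omega)\geq I_{\lambda'}(\cP_n)
\geq H_m(\cP_n)-\sum_{j=0}^{n-1}K(\varsigma^j\cP)
\geq n\big(h_m(\cP)-H_m(\cP)+c\big).$$
Taking $p=1$ and $b=a$ in \eqref{close} gives
$\omega(\phi(a^{(n)}))\geq n(\sigma(a)-\delta)$. Hence, by (E3),
$$\frac1n\log\Tr e^{\phi(a^{(n)})}\geq
h_m(\cP)-H_m(\cP)+c+\sigma(a)-\delta.$$
As $n$ and the triple were arbitrary, the right side is at most
$P_\theta(a)$. Let $\delta\to0$ and then $c\to I_\lambda(\cP)$.\eop

\section{Pressure and equilibrium in bimodule algebras}

Let $\A$ be a unital exact $C^*$--algebra, and let $\rho_1,\dots,\rho_d$ be
$^*$--endomorphisms of $\A$, not necessarily unital, with
$\bigcap_i\ker\rho_i=0$. Put $q_i=\rho_i(1)$, and let $X$ be the Hilbert
bimodule $\bigoplus_iq_i\A$ on which $\A$ acts from the left by
$\bigoplus_i\rho_i$. Its Pimsner algebra $\cO_X$ \cite{P} is generated by a
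unital copy of $\A$ and partial isometries $x_1,\dots,x_d$, universally for
the relations
$$tx_i=x_i\rho_i(t)\quad(t\in\A),\qquad x_i^*x_i=q_i,\qquad
\sum_ix_ix_i^*=1.$$
We represent $\cO_X$ faithfully and unitally on $\cH$. The gauge action
$\gamma$ of the circle fixes $\A$ and satisfies $\gamma_z(x_i)=zx_i$; let
$E=\int\gamma_z\,dz$ be the conditional expectation onto its fixed points.
The dynamics is the u.c.p.\ map
$$\theta(b)=\sum_ix_ibx_i^*.$$

For a word $\mu=(i_1,\dots,i_n)$ of length $|\mu|=n\geq0$, put
$$x_\mu=x_{i_1}\cdots x_{i_n},\qquad
\rho_\mu=\rho_{i_n}\circ\dots\circ\rho_{i_1},\qquad
q_\mu=\rho_\mu(1),\qquad p_\mu=x_\mu x_\mu^*.$$
The relations give
$$tx_\mu=x_\mu\rho_\mu(t),\qquad
x_\mu^*x_\nu=\delta_{\mu\nu}q_\mu\ \text{ if }|\mu|=|\nu|,\qquad
p_\mu=\sum_ip_{\mu i}.$$
It follows that the monomials $x_\alpha tx_\beta^*$, $t\in\A$, span a dense
subspace of $\cO_X$. Moreover the $p_\mu$ are commuting projections, and
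they commute with $\A$ because $tp_\mu=x_\mu\rho_\mu(t)x_\mu^*=p_\mu t$.

Let $\Lambda^{(n)}$ be the set of words of length $n$ with $x_\mu\neq0$,
and $\Lambda$ the compact space of sequences all of whose initial segments
are such words. It is mapped into itself by the shift $T$. The $p_\mu$
generate a copy of $\C(\Lambda)$, in which they are the indicator functions
of the cylinders, and $\theta(f)=f\circ T$ for $f\in\C(\Lambda)$. Since
$q_i$ commutes with $p_\mu$,
\begin{equation}\label{cyl}
p_{i\mu}\theta(b)=x_ip_\mu bx_i^*,\qquad
\theta(b)p_{i\mu}=x_ibp_\mu x_i^*\qquad(b\in\cO_X).
\end{equation}
Thus $\theta$ maps the commutant of $\C(\Lambda)$ in $\cO_X$ into itself.
Summing \eqref{cyl} over $i$, we also get
\begin{equation}\label{mult}
\theta(fb)=\theta(f)\theta(b),\qquad\theta(bf)=\theta(b)\theta(f)
\qquad(f\in\C(\Lambda),\ b\in\cO_X).
\end{equation}

For a finite set $\Delta\subset\A$ put
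$\Delta^{(n,X)}=\{\rho_\mu(t):t\in\Delta,\ |\mu|<n\}$. The joint entropy of
the endomorphisms is defined, with $rcp$ computed in $\A$, by
$$ht(\A,X)=\sup_{\Delta,\eta}\,\limsup_n\frac1n\log
rcp(\Delta^{(n,X)},\eta).$$
\medskip

\noindent{\it 1.\ Statement of the variational principle}\medskip

\noindent Let $a\in\cO_X$ be self-adjoint and commute with $\C(\Lambda)$.
For $\alpha\in\Lambda^{(n)}$ set
$$a_\alpha=\max\{\tau(a^{(n)}):\tau\text{ a state of }\cO_X,\
\tau(p_\alpha)=1\},\qquad Z_n=\sum_{\alpha\in\Lambda^{(n)}}e^{a_\alpha}.$$
The element $a^{(n)}$ commutes with $p_\alpha$, and $a_\alpha$ is the top
of the spectrum of $a^{(n)}p_\alpha$ in $p_\alpha\cO_Xp_\alpha$. Hence
\begin{equation}\label{dom}
a^{(n)}\leq f_n:=\sum_{\alpha\in\Lambda^{(n)}}a_\alpha p_\alpha.
\end{equation}
In particular $a^{(n+k)}\leq f_n+f_k\circ T^n$, so that
$a_{\alpha\beta}\leq a_\alpha+a_\beta$ and $Z_{n+k}\leq Z_nZ_k$. Since also
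$Z_n\geq e^{-n\|a\|}$, there is a finite limit
$$\ell(a)=\lim_n\frac1n\log Z_n.$$

\noindent{\bf Theorem 4.1.} {\it Suppose that $ht(\A,X)=0$, and let
$a\in\cO_X$ be a self-adjoint element commuting with $\C(\Lambda)$. Then
$$P_\theta(a)=\ell(a)=\max_\sigma\big(h_\sigma(\theta)+\sigma(a)\big),$$
where $\sigma$ runs through the $\theta$--invariant states of $\cO_X$. If
$a\geq0$, then
\begin{equation}\label{formula}
P_\theta(a)=\lim_n\frac1n\log\sum_{\alpha\in\Lambda^{(n-1)}}
e^{\|x_\alpha^*a^{(n)}x_\alpha\|}.
\end{equation}
If $a\in\C(\Lambda)$, then $P_\theta(a)$ is the classical pressure of $a$
for $T$.}\medskip

This contains Theorem 6.2 of \cite{KP}. There $a$ is a positive element of
$$\D=\{b\in E(\cO_X):x_\alpha^*bx_\beta=0\text{ whenever }
|\alpha|=|\beta|,\ \alpha\neq\beta\}.$$
Such an element satisfies $p_\alpha ap_\beta=0$ for distinct words of equal
length, so it commutes with $\C(\Lambda)$. The further assumptions made
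there are that each $\rho_i$ is injective, that $\sum_iq_i$ is invertible,
and that $[a,x_\alpha^*ax_\alpha]=[a,q_\alpha]=0$ for all long words
$\alpha$. We shall not need them.\medskip

\noindent{\it Example.} If $\A$ is finite-dimensional, then $rcp$ is
bounded and $ht(\A,X)=0$. This covers the Cuntz--Krieger algebras, for
which $\A={\mathbb C}^d$. For a potential outside the scope of \cite{KP},
take $\A=M_2$, $\rho_1=\id$, $\rho_2=\operatorname{Ad}u$, and a projection
$a\in\A$ which does not commute with $uau^*$. Then
$[a,x_\alpha^*ax_\alpha]\neq0$ for every word $\alpha=(1,\dots,1,2)$.
\medskip

In view of Prop.~3.1, two things remain to be done: to bound $P_\theta(a)$
above by $\ell(a)$, and to find an invariant state with free energy at
least $\ell(a)$.\bigskip

\noindent{\it 2.\ The upper bound}\medskip

\noindent The case $n=1$ of the next lemma shows that $\cO_X$ is exact, so
that Sects.~2 and 3 apply to it.\medskip

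\noindent{\bf Lemma 4.2.} {\it Let $\Omega\subset\cO_X$ be finite and
$\delta>0$. There are triples
$(\phi_n,\psi_n,\B_n)\in\CPA(\Omega^{(n)},\delta)$ and numbers $R_n$, with
$\limsup_n\frac1n\log R_n\leq ht(\A,X)$, such that $\phi_n(p_\alpha)$ is a
projection of trace at most $R_n$ for every
$\alpha\in\Lambda^{(n)}$.}\medskip

\noindent{\it Proof.} For any u.c.p.\ maps $\phi,\psi$, the maps
$(\psi\phi-\id)\theta^j$ are linear and have norm at most $2$. So, after
approximating the elements of $\Omega$ by linear combinations of monomials
and decreasing $\delta$, we may assume that
$$\Omega=\{x_\alpha tx_\beta^*:|\alpha|,|\beta|\leq r,\ t\in\Delta\},$$
where $\Delta$ is a finite subset of the unit ball of $\A$ containing $1$.
Choose an integer $L>r$ and $\eta\in(0,1)$ with $r/L+6\sqrt\eta<\delta$.

{\it The maps.} Fix $n$, put $N=n+r+L$, and let
$W=\bigcup_{n+r\leq k<N}\Lambda^{(k)}$. Write $M_W$ for the matrices
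indexed by $W$, with matrix units $e_{\mu\nu}$. For each $\mu\in W$ choose
a state $\tau_\mu$ of $\cO_X$ with $\tau_\mu(p_\mu)=1$. Define
$\Phi:\cO_X\to M_W\otimes\cO_X$ and $\Psi:M_W\otimes\B(\cH)\to\B(\cH)$ by
$$\Phi(b)_{\mu\nu}=E(x_\mu^*bx_\nu)+\delta_{\mu\nu}\tau_\mu(b)(1-q_\mu),
\qquad\Psi(y)=\frac1L\sum_{\mu,\nu\in W}x_\mu y_{\mu\nu}x_\nu^*.$$
Both maps are completely positive. They are unital because
$E(x_\mu^*x_\nu)=\delta_{\mu\nu}q_\mu$ and $\sum_{\mu\in W}p_\mu=L$. Take a
triple $(\phi_0,\psi_0,\B)\in\CPA(\Delta^{(N,X)},\eta)$ of least rank for
$\A$, extend $\phi_0$ to $\cO_X$ by Arveson's theorem, and set
$$\B_n=M_W\otimes\B,\qquad\phi_n=(\id\otimes\phi_0)\Phi,\qquad
\psi_n=\Psi(\id\otimes\psi_0).$$

{\it Cylinder projections.} Let $\alpha\in\Lambda^{(n)}$ and $\mu\in W$. If
$\mu$ begins with $\alpha$, then $p_\alpha x_\mu=x_\mu$ and
$\tau_\mu(p_\alpha)=1$; otherwise both vanish. Hence $\phi_n(p_\alpha)$ is
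the sum of $e_{\mu\mu}\otimes1$ over the $\mu\in W$ beginning with
$\alpha$. This is a projection of trace at most
$R_n:=Ld^{\,r+L}\,rcp(\Delta^{(N,X)},\eta)$, and $R_n$ has the stated
growth.

{\it Approximation.} Let $b=\theta^j(x_\alpha tx_\beta^*)\in\Omega^{(n)}$,
where now $|\alpha|,|\beta|\leq r$, $t\in\Delta$ and $j<n$. Put
$g=|\alpha|-|\beta|$. Since $\gamma_z(b)=z^gb$, the element
$E(x_\mu^*bx_\nu)$ equals $x_\mu^*bx_\nu$ if $|\mu|-|\nu|=g$ and is zero
otherwise. As $x_\mu(1-q_\mu)=0$, we obtain
\begin{equation}\label{fejer}
\Psi\Phi(b)=\frac1L\sum_{|\mu|-|\nu|=g}p_\mu bp_\nu
=\Big(1-\frac{|g|}L\Big)b.
\end{equation}
For every $k\geq0$ we can write
$$b=\sum_{|\xi|=j,\ |\zeta|=k}
x_{\xi\alpha\zeta}\,\rho_\zeta(t)\,x_{\xi\beta\zeta}^*.$$
Taking $k=|\mu|-j-|\alpha|$, we see that $E(x_\mu^*bx_\nu)$ vanishes unless
$\mu=\xi\alpha\zeta$ and $\nu=\xi\beta\zeta$ with $|\xi|=j$, in which case
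it equals $q_\mu\rho_\zeta(t)q_\nu$. Each of $\mu,\nu$ then determines the
other. So the matrix $(E(x_\mu^*bx_\nu))$ has at most one nonzero entry in
each row and column.

The u.c.p.\ map $\kappa=\psi_0\phi_0$ moves each of $q_\mu$, $q_\nu$ and
$s=\rho_\zeta(t)$ by less than $\eta$. Write $\kappa=V^*\pi(\cdot)V$ with
$\pi$ a representation and $V$ an isometry. For $q=q_\mu$ or $q_\nu$ the
spectrum of $\kappa(q)$ lies in $[0,\eta]\cup[1-\eta,1]$, so
$$\|(1-VV^*)\pi(q)V\|^2=\|\kappa(q)-\kappa(q)^2\|\leq\eta.$$
Inserting $VV^*$ on both sides of $\pi(s)$ in
$V^*\pi(q_\mu)\pi(s)\pi(q_\nu)V$ therefore shows that
$\kappa(q_\mu sq_\nu)$ is within $2\sqrt\eta$ of
$\kappa(q_\mu)\kappa(s)\kappa(q_\nu)$, and hence within $2\sqrt\eta+3\eta$
of $q_\mu sq_\nu$. The diagonal terms $\tau_\mu(b)(1-q_\mu)$ are moved by
at most $\eta$. A matrix with at most one nonzero entry in each row and
column has the norm of its largest entry. Applying this to each of the two
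summands of $\Phi(b)$, we get
$$\|(\id\otimes\kappa)\Phi(b)-\Phi(b)\|\leq2\sqrt\eta+4\eta\leq6\sqrt\eta.$$
Together with \eqref{fejer}, this gives
$\|\psi_n\phi_n(b)-b\|\leq6\sqrt\eta+r/L<\delta$.\eop

\noindent{\bf Proposition 4.3.} {\it If $a\in\cO_X$ is self-adjoint and
commutes with $\C(\Lambda)$, then
$P_\theta(a)\leq\ell(a)+ht(\A,X)$.}\medskip

\noindent{\it Proof.} Given $\Omega$ and $\delta$, apply Lemma 4.2. The
projections $\phi_n(p_\alpha)$, $\alpha\in\Lambda^{(n)}$, have sum $1$, so
they are orthogonal. By \eqref{dom},
$$\Tr e^{\phi_n(a^{(n)})}\leq\Tr e^{\phi_n(f_n)}
=\sum_{\alpha\in\Lambda^{(n)}}e^{a_\alpha}\Tr\phi_n(p_\alpha)\leq R_nZ_n.$$
Now take $\limsup_n\frac1n\log$ of both sides.\eop
\medskip

\noindent{\it 3.\ An equilibrium state}\medskip

\noindent{\bf Proposition 4.4.} {\it If $a\in\cO_X$ is self-adjoint and
commutes with $\C(\Lambda)$, there is a $\theta$--invariant state $\sigma$
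of $\cO_X$ with $h_\sigma(\theta)+\sigma(a)\geq\ell(a)$.}\medskip

\noindent{\it Proof.} For $\alpha\in\Lambda^{(n)}$ choose a state
$\tau_\alpha$ with $\tau_\alpha(p_\alpha)=1$ and
$\tau_\alpha(a^{(n)})=a_\alpha$. Put
$$\omega_n=\frac1{Z_n}\sum_{\alpha\in\Lambda^{(n)}}e^{a_\alpha}\tau_\alpha,
\qquad\sigma_n=\frac1n\sum_{j=0}^{n-1}\omega_n\circ\theta^j,$$
and let $\sigma$ be a weak$^*$ cluster point of $(\sigma_n)$. It is
$\theta$--invariant because $\|\sigma_n\circ\theta-\sigma_n\|\leq2/n$. Let
$m$ and $\varsigma$ be the restrictions of $\sigma$ and $\theta$ to
$\C(\Lambda)$, and let $\cP=\{p_1,\dots,p_d\}$. Then $\cP_n$ consists of
the $p_\alpha$ with $|\alpha|=n$.

{\it The classical entropy.} Since $\omega_n(p_\alpha)=e^{a_\alpha}/Z_n$,
\begin{equation}\label{gibbs}
\log Z_n=H_{\omega_n}(\cP_n)+\omega_n(a^{(n)})
=H_{\omega_n}(\cP_n)+n\sigma_n(a).
\end{equation}
For a state $\omega$ let $F_k(\omega)=H_\omega(\cP\,|\,\varsigma\cP_k)$,
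with $F_0(\omega)=H_\omega(\cP)$. Being a Shannon conditional entropy,
$F_k(\omega)$ is concave and weak$^*$ continuous in $\omega$, nonincreasing
in $k$, and lies in $[0,\log d]$. By the chain rule, for every $k$,
\begin{align*}
H_{\omega_n}(\cP_n)=\sum_{j=0}^{n-1}F_{n-1-j}(\omega_n\circ\theta^j)
&\leq\sum_{j=0}^{n-1}F_k(\omega_n\circ\theta^j)+k\log d\\
&\leq nF_k(\sigma_n)+k\log d.
\end{align*}
Insert this in \eqref{gibbs}, divide by $n$, and pass to the limit along a
subnet on which $\sigma_n\to\sigma$. This gives
$\ell(a)\leq F_k(\sigma)+\sigma(a)$. Letting $k\to\infty$,
\begin{equation}\label{classical}
\ell(a)\leq h_m(\cP)+\sigma(a).
\end{equation}

{\it The centralizer.} Let $\beta$ be a word and $b\in\cO_X$. If
$j+|\beta|\leq n$, the projection $e=\theta^j(p_\beta)$ is a sum of some of
the $p_\alpha$, $\alpha\in\Lambda^{(n)}$. Each $\tau_\alpha(e)$ is thus $0$
or $1$, and the Cauchy--Schwarz inequality gives
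$\tau_\alpha(ey)=\tau_\alpha(ye)$ for all $y\in\cO_X$. By \eqref{mult},
$$\omega_n\big(\theta^j([p_\beta,b])\big)
=\omega_n\big([e,\theta^j(b)]\big)=0.$$
Hence $|\sigma_n([p_\beta,b])|\leq2|\beta|\,\|b\|/n$, and so
$\sigma(p_\beta b)=\sigma(bp_\beta)$.

{\it The coupling.} Put $\lambda(b\otimes f)=\sigma(bf)$ for $b\in\cO_X$
and $f\in\C(\Lambda)$. By the previous step,
$$\lambda\Big(\sum_{\alpha\in\Lambda^{(n)}}b_\alpha\otimes p_\alpha\Big)
=\sum_{\alpha\in\Lambda^{(n)}}\sigma(p_\alpha b_\alpha p_\alpha).$$
So $\lambda$ is a state on each of the algebras
$\cO_X\otimes\operatorname{span}\cP_n$. These increase and have dense
union, so $\lambda$ defines a state on $\cO_X\otimes\C(\Lambda)$. Its
marginals are $\sigma$ and $m$, and it is stationary because
$\sigma(\theta(b)\theta(f))=\sigma(bf)$ by \eqref{mult}. As
$\lambda_{p_i}(p_i)=1$, restriction to $\operatorname{span}\cP$ and (E1)
give $S(\lambda_{p_i}\|\sigma)\geq-\log m(p_i)$. Thus
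$I_\lambda(\cP)\geq H_m(\cP)$, and consequently
$h_\sigma(\theta)\geq h_m(\cP)$. Combine this with \eqref{classical}.\eop

\noindent{\it Proof of Theorem 4.1.} Let $\sigma$ be the state of
Prop.~4.4. By Props.~3.1 and 4.3,
$$\ell(a)\leq h_\sigma(\theta)+\sigma(a)
\leq\sup_{\sigma'}\big(h_{\sigma'}(\theta)+\sigma'(a)\big)
\leq P_\theta(a)\leq\ell(a),$$
so equality holds throughout. If $a\geq0$ and $\alpha\in\Lambda^{(n-1)}$,
then
$a_\alpha=\|p_\alpha a^{(n-1)}p_\alpha\|=\|x_\alpha^*a^{(n-1)}x_\alpha\|$,
which differs from $\|x_\alpha^*a^{(n)}x_\alpha\|$ by at most $\|a\|$. This
proves \eqref{formula}, including the existence of the limit. Finally, if
$a\in\C(\Lambda)$ and $\alpha\in\Lambda^{(n)}$, then $a_\alpha$ is the
maximum of $\sum_{j<n}a\circ T^j$ on the cylinder of $\alpha$. In this case
$Z_n$ is the usual partition function of the subshift and $\ell(a)$ is the
classical pressure \cite[Ch.~9]{W}.\eop

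\noindent{\it Remark.} The Sauvageot--Thouvenot entropy is also described
in \cite[Sect.~4]{KP} through the growth rate of $I_\lambda(\cP_k)$.
Theorem 4.1 holds if $h_\sigma(\theta)$ is taken to be the supremum of
$\limsup_k\frac1kI_\lambda(\cP_k)$, and one need not know that the two
descriptions agree. Indeed, Prop.~3.1 for $\theta^k$, $\varsigma^k$ and
$\cP_k$ gives
$$kh_m(\cP)-H_m(\cP_k)+I_\lambda(\cP_k)+k\sigma(a)
\leq P_{\theta^k}(a^{(k)})\leq kP_\theta(a).$$
The last inequality holds because a triple which approximates $kn$ iterates
of $\Omega$ under $\theta$ approximates $n$ iterates under $\theta^k$.
Dividing by $k$ and letting $k\to\infty$ gives the variational inequality.
For the coupling in Prop.~4.4, the argument given for $\cP$ shows that
$I_\lambda(\cP_k)\geq H_m(\cP_k)$ for all $k$.

\end{document}
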